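\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cZ}{\mathscr{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Dual approximation on curves without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $C^2$ curves on which the convergence case of the Khintchine--Groshev theorem holds for every multivariable approximation function, monotonic or not. They are the planar curves almost all of whose points lie on rational conics without rational points. We also show that, on a non-degenerate analytic curve in $\R^n$, the critical power of the height by which the series must be weighted in order to restore the theorem is $(n-2)/3$. The main ingredient is a result on rational lines nearly tangent to a planar curve, which we deduce from Margulis's theorem on indefinite quadratic forms.
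\end{abstract}
\maketitle

\section{The Khintchine--Groshev theorem on curves}\label{s1}

Let $n\ge2$. By an \emph{approximation function} we mean any function $\Psi:\Z^n\setminus\{\bm0\}\to\R_{\ge0}$, and we call $\Psi$ \emph{summable} if $\sum_{\bm a}\Psi(\bm a)<\infty$. Write $\|y\|$ for the distance from $y\in\R$ to $\Z$, and $|\bm a|$ for the supremum norm of $\bm a$. For an open set $U\subset\R^d$ and a map $\bm f:U\to\R^n$, put
$$
\W(\bm f,\Psi):=\{x\in U:\|\bm a\cdot\bm f(x)\|<\Psi(\bm a)\text{ for infinitely many }\bm a\in\Z^n\setminus\{\bm0\}\}.
$$

When $\bm f$ is the identity map of $\R^n$, the Borel--Cantelli lemma shows that $\W(\bm f,\Psi)$ is null for every summable $\Psi$. This is the convergence case of the Khintchine--Groshev theorem. Bernik, Kleinbock and Margulis \cite{BKM} extended it to all non-degenerate manifolds, under the extra assumption that $\Psi$ is non-increasing in the absolute value of each coordinate. For monotonic functions of $|\bm a|$ this was obtained independently by Beresnevich \cite{B02}, and earlier by Bernik \cite{Be} for the curve $(x,x^2,\dots,x^n)$.

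This leaves the question of which manifolds need the monotonicity assumption. Let us say that $\bm f$ is of \emph{universal Groshev type for convergence} if $\W(\bm f,\Psi)$ is null for every summable $\Psi$. In this paper we find all curves with this property.

As the problem is local, we take curves in the form
\begin{equation}\label{e1.1}
\bm f(x)=(x,f_2(x),\dots,f_n(x)),\qquad x\in I,
\end{equation}
where $I$ is a nonempty open interval and $f_2,\dots,f_n\in C^2(I)$. An \emph{anisotropic conic} is a set $\{(x,y)\in\R^2:Q(1,x,y)=0\}$, where $Q$ is a ternary quadratic form with rational coefficients and no nontrivial rational zero. When $n=2$ we put
$$
\cZ(\bm f):=\{x\in I:\bm f(x)\text{ lies on some anisotropic conic}\}.
$$

\begin{thm}\label{t1}
Let $\bm f$ be given by \eqref{e1.1}. Then $\bm f$ is of universal Groshev type for convergence if and only if $n=2$ and $\cZ(\bm f)$ has full measure in $I$.
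\end{thm}

Thus arcs of the circle $x^2+y^2=3$ have the property, while arcs of $x^2+y^2=1$, of $x^2+y^2=\sqrt3$ and of $y=e^x$ do not.

Earlier work on the question points in both directions. If $\Psi$ depends only on $|\bm a|$, then monotonicity is unnecessary. This was proved by Beresnevich \cite{B05} for $(x,x^2,\dots,x^n)$, and by Budarina and Dickinson \cite{BD} for non-degenerate curves. For multivariable functions, on the other hand, Hussain, Schleischitz and Simmons \cite{HSS} showed that monotonicity cannot be dropped on the parabola. We are not aware of any curve previously shown to be of universal Groshev type, nor of a negative result for general curves.

In the plane we can say exactly which sets a summable function is able to cover.

\begin{thm}\label{t2}
Let $\bm f$ be given by \eqref{e1.1} with $n=2$, and let $E\subset I$. There is a summable $\Psi$ with $E\subset\W(\bm f,\Psi)$ if and only if $E\cap\cZ(\bm f)$ is null.
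\end{thm}

For $n\ge3$ the convergence theorem fails by a power of the height, which the next result identifies.

\begin{thm}\label{t3}
Let $\bm f$ be given by \eqref{e1.1}.
\begin{enumerate}[(a)]
\item Let $n\ge3$, and let $w:\N\to\R_{>0}$ satisfy $w(h)=o(h^{(n-2)/3})$. Then there is a $\Psi$ with $\sum_{\bm a}w(|\bm a|)\Psi(\bm a)<\infty$ and $\W(\bm f,\Psi)=I$.
\item Suppose that $\bm f$ is analytic and that $\bm f(I)$ lies in no affine hyperplane. If
$$
\sum_{\bm a}|\bm a|^{\frac{n-2}3+\varepsilon}\,\Psi(\bm a)<\infty
$$
for some $\varepsilon>0$, then $\W(\bm f,\Psi)$ is null.
\end{enumerate}
\end{thm}

An analytic arc either lies in a given conic or meets it in a countable set, and there are only countably many anisotropic conics. Theorems \ref{t2} and \ref{t3}(a) therefore give the following dichotomy.

\begin{cor}
Let $\bm f$ be an analytic curve given by \eqref{e1.1}. If $n=2$ and $\bm f(I)$ lies in an anisotropic conic, then $\W(\bm f,\Psi)$ is null for every summable $\Psi$. In all other cases there is a summable $\Psi$ with $\W(\bm f,\Psi)=I$.
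\end{cor}

The failure is not peculiar to curves. It occurs in every dimension once the codimension is large.

\begin{thm}\label{t4}
Let $U\subset\R^d$ be open and let $\bm f:U\to\R^n$ be of class $C^{d+1}$, where $n\ge\binom{2d+1}{d}$. Then there is a summable $\Psi$ with $\W(\bm f,\Psi)=U$.
\end{thm}

Two points are left open. For $n\ge3$ we do not decide whether Theorem \ref{t3}(b) holds with $\varepsilon=0$. For $d\ge2$ we have no classification, and we do not claim that the bound on $n$ in Theorem \ref{t4} is optimal.

We write $|E|$ for the Lebesgue outer measure of a set $E$. The notation $A\ll B$, or $A=O(B)$, means that $|A|\le CB$ for a constant $C$ that may depend on $\bm f$ and on the compact set on which we are working. Vectors are columns whenever they are multiplied by matrices.

\section{Linear forms that are small on a given set}\label{s2}

The examples of $\Psi$ above all come from a covering problem. For $w:\N\to\R_{>0}$ and $E\subset U$, define
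$$
\mu_w(E):=\inf\Big\{\sum_jw(|\bm a_j|)\,\eta_j\ :\ E\subset\bigcup_j\{x\in U:\|\bm a_j\cdot\bm f(x)\|<\eta_j\}\Big\}.
$$
The infimum is over countable families of vectors $\bm a_j\in\Z^n\setminus\{\bm0\}$ and numbers $\eta_j>0$. The set function $\mu_w$ is monotone and countably subadditive. We write $\mu$ for it when $w\equiv1$.

\begin{lem}\label{l1}
If $\mu_w(E)=0$, then there is a $\Psi$ with $\sum_{\bm a}w(|\bm a|)\Psi(\bm a)<\infty$ and $E\subset\W(\bm f,\Psi)$.
\end{lem}

\begin{proof}
For each $k\in\N$ choose a family $(\bm a_{kj},\eta_{kj})_j$ as in the definition, with $\sum_jw(|\bm a_{kj}|)\eta_{kj}<2^{-k}$. Put
$$
\Psi(\bm a):=\frac{2^{-|\bm a|}}{w(|\bm a|)}+\sum_{k,j:\ \bm a_{kj}=\bm a}\eta_{kj}.
$$
The weighted series converges. Let $x\in E$. For each $k$ there is a vector $\bm a_k$ with $\|\bm a_k\cdot\bm f(x)\|<\Psi(\bm a_k)$ and $w(|\bm a_k|)\|\bm a_k\cdot\bm f(x)\|<2^{-k}$. If infinitely many of the $\bm a_k$ are distinct, then $x\in\W(\bm f,\Psi)$. If not, then $\bm a\cdot\bm f(x)\in\Z$ for some $\bm a\ne\bm0$. Since $\Psi>0$, every nonzero multiple of $\bm a$ is then a solution.
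\end{proof}

A first upper bound for $\mu_w$ comes from the box principle. It is proved in \S\ref{s4}.

\begin{thm}\label{t5}
Let $\bm f:U\to\R^n$ be of class $C^{d+1}$, let $B\subset U$ be a closed cube, and suppose that $N:=\binom{2d+1}{d}\le n+1$. For every cube $J\subset B$ of sufficiently small side $\ell$ there is an $\bm a\in\Z^n\setminus\{\bm0\}$ such that
$$
|\bm a|\ll H\quad\text{and}\quad\sup_{x\in J}\|\bm a\cdot\bm f(x)\|\ll H\ell^{d+1},\qquad\text{where }H=\ell^{-N/(n+1)}.
$$
\end{thm}

For a planar curve we have $N=n+1=3$, so that $H\ell^2=\ell$. Covering by short intervals then gives
\begin{equation}\label{e2.1}
\mu(E)\ll|E|\qquad\text{for all }E\subset B.
\end{equation}
The plane is thus the critical case, and everything depends on whether the constant in \eqref{e2.1} can be made arbitrarily small.

\section{Rational lines nearly tangent to a planar curve}\label{s3}

In this section $\bm f(x)=(x,f(x))$ with $f\in C^2(I)$. For $\bm v=(a_0,a_1,a_2)\in\R^3$ we write
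$$
F_{\bm v}(x):=a_0+a_1x+a_2f(x).
$$
The following result improves Theorem \ref{t5} by an arbitrary constant factor, along a sequence of scales, near every point outside $\cZ(\bm f)$.

\begin{thm}\label{t6}
Let $x\in I\setminus\cZ(\bm f)$ and $\varepsilon>0$. There exist a nonempty bounded open interval $S\subset\R$, positive numbers $\ell_j\to0$ and vectors $\bm v_j\in\Z^3\setminus\{\bm0\}$ such that the intervals $J_j=x+\ell_jS$ satisfy
$$
\sup_{y\in J_j}|F_{\bm v_j}(y)|<\varepsilon|J_j|.
$$
\end{thm}

On an anisotropic conic no such improvement is possible.

\begin{thm}\label{t7}
Suppose that the graph of $f$ lies in an anisotropic conic, and let $B\subset I$ be a compact interval. Then
$$
|\{x\in B:\|\bm a\cdot\bm f(x)\|<\eta\}|\ll\eta,
$$
uniformly in $\bm a\in\Z^2\setminus\{\bm0\}$ and $\eta>0$.
\end{thm}

Theorem \ref{t7} rests on the dual form of the familiar fact that rational points cannot come very close to the circle $x^2+y^2=3$; see for instance \cite{BDV}. In the proof of Theorem \ref{t6} we follow a path of lattices, each carrying a quadratic form that is nearly a multiple of an integral one, and show that a single integral form serves for the whole path. That step is in the spirit of the isolation theorem of Cassels and Swinnerton-Dyer \cite{CS} and of the linearization method of Dani and Margulis \cite{DM}. The two theorems are proved in \S\ref{s5} and \S\ref{s6}.

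\section{Proof of Theorem \ref{t5}}\label{s4}

Fix $x_0\in J$ and put $T=\kappa H$, where $\kappa\ge1$ is a constant to be chosen. Since $H\le\ell^{-1}$, we have $T\ell^{d+1}\le1$ once $\ell$ is small in terms of $\kappa$.

There are more than $T^n$ integer vectors $\bm a\in[0,T]^n$. To each we attach the fractional part of $\bm a\cdot\bm f(x_0)$ and the derivatives $\partial^\beta(\bm a\cdot\bm f)(x_0)$ of orders $|\beta|=1,\dots,d$. These derivatives are $O(T)$. Divide $[0,1)$ into intervals of length at most $T\ell^{d+1}$, and divide the range of the derivative $\partial^\beta$ into intervals of length $T\ell^{d+1-|\beta|}$. Since
$$
\sum_{0\le|\beta|\le d}(d+1-|\beta|)=\sum_{j=0}^d\binom{d+j}{d}=N,
$$
the number of boxes obtained is at most $CT^{-1}\ell^{-N}=CT^{-1}H^{n+1}$, with $C$ independent of $\kappa$. This is less than $T^n$ if $\kappa^{n+1}>C$.

Two vectors therefore fall in the same box. Their difference $\bm a$ satisfies $0<|\bm a|\le T$, and for a suitable $a_0\in\Z$ the function $F=a_0+\bm a\cdot\bm f$ satisfies
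$$
|\partial^\beta F(x_0)|\le T\ell^{d+1-|\beta|}\qquad(0\le|\beta|\le d).
$$
The derivatives of $F$ of order $d+1$ are $O(T)$ on $B$. By Taylor's theorem $F\ll T\ell^{d+1}$ on $J$. \qed

\section{Proof of Theorem \ref{t6}}\label{s5}

We use two known results. The first is the solution of the Oppenheim conjecture.

\begin{lem}[Margulis, \cite{M}]\label{l2}
Let $Q$ be a non-degenerate indefinite real quadratic form in three variables. If $\inf\{|Q(\bm v)|:\bm v\in\Z^3\setminus\{\bm0\}\}>0$, then $Q$ is a real multiple of a form with integer coefficients.
\end{lem}

\begin{lem}[Sierpi\'nski, {\cite[Theorem 6.1.27]{E}}]\label{l3}
If a compact connected Hausdorff space is the union of countably many pairwise disjoint closed sets, then at most one of them is nonempty.
\end{lem}

Suppose first that $f''(x)=0$. The linear forms $F_{\bm v}(x)$, $F'_{\bm v}(x)$ and $a_2$ in $\bm v$ have determinant $1$. By Minkowski's theorem, for each $\ell>0$ there is a $\bm v\in\Z^3\setminus\{\bm0\}$ with
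$$
|F_{\bm v}(x)|\le\frac{\varepsilon\ell}2,\qquad|F_{\bm v}'(x)|\le\frac\varepsilon2,\qquad|a_2|\le\frac4{\varepsilon^2\ell}.
$$
Then $|F_{\bm v}|\le\varepsilon\ell+o(\ell)$ on $(x-\ell,x+\ell)$ as $\ell\to0$, and we may take $S=(-1,1)$.

From now on $f''(x)\ne0$. We assume that the conclusion of the theorem is false, and we shall deduce that $x\in\cZ(\bm f)$.

\subsection{A path of lattices}
For $\ell>0$ define $g_\ell\in\mathrm{GL}_3(\R)$ by
$$
g_\ell\bm v:=\Big(\ell^{-1}F_{\bm v}(x),\ F'_{\bm v}(x),\ \tfrac12\ell F''_{\bm v}(x)\Big).
$$
Its determinant $f''(x)/2$ does not depend on $\ell$. For $\bm c=(c_0,c_1,c_2)\in\R^3$ put
$$
P_{\bm c}(s):=c_0+c_1s+c_2s^2,\qquad D(\bm c):=c_1^2-4c_0c_2.
$$
We claim that
\begin{equation}\label{e5.1}
\ell_j\to0,\quad\bm v_j\in\Z^3\setminus\{\bm0\},\quad g_{\ell_j}\bm v_j\to\bm c\qquad\Longrightarrow\qquad|D(\bm c)|\ge\varepsilon^2.
\end{equation}

Indeed, under these hypotheses the last coordinate of $\bm v_j$ is $O(\ell_j^{-1})$. Taylor's theorem then shows that
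$$
\ell_j^{-1}F_{\bm v_j}(x+\ell_js)\to P_{\bm c}(s),
$$
uniformly for bounded $s$. It is therefore enough to show that if $|D(\bm c)|<\varepsilon^2$, then $\sup_S|P_{\bm c}|<\varepsilon|S|$ for some interval $S$, since this would give the conclusion of the theorem. There are three cases.
\begin{itemize}
\item If $D(\bm c)>0$, then $P_{\bm c}$ has a real root at which $|P_{\bm c}'|=D(\bm c)^{1/2}<\varepsilon$. Take a short interval about this root.
\item If $D(\bm c)\le0$ and $c_2=0$, then $P_{\bm c}$ is constant. Take a long interval.
\item If $D(\bm c)\le0$ and $c_2\ne0$, then $P_{\bm c}(s)=c_2(s-s_0)^2-D(\bm c)/(4c_2)$ for some $s_0$. On the interval $S$ with centre $s_0$ and length $\varepsilon/|c_2|$ we have $|P_{\bm c}|\le\varepsilon^2/(2|c_2|)=\varepsilon|S|/2$.
\end{itemize}
This proves \eqref{e5.1}.

In particular $\bm c=\bm0$ cannot occur in \eqref{e5.1}. So for small $\ell$ the nonzero vectors of the lattices $\Lambda_\ell:=g_\ell\Z^3$ are bounded away from $\bm0$. By Mahler's compactness criterion there are $\ell_0>0$ and matrices $\gamma_\ell\in\mathrm{GL}_3(\Z)$ such that
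\begin{equation}\label{e5.2}
\{g_\ell\gamma_\ell:0<\ell\le\ell_0\}\ \text{is relatively compact in }\mathrm{GL}_3(\R).
\end{equation}
Consider, in the space of lattices in $\R^3$, the limit set
$$
\Omega:=\bigcap_{0<t\le\ell_0}\overline{\{\Lambda_\ell:0<\ell\le t\}}.
$$
It is a nested intersection of nonempty compact connected sets, and is therefore nonempty, compact and connected.

\subsection{The limit lattices}
Let $\Lambda=g\Z^3\in\Omega$. By \eqref{e5.1} we have $|D|\ge\varepsilon^2$ on $\Lambda\setminus\{\bm0\}$. Hence, by Lemma \ref{l2}, there is a unique $\lambda(\Lambda)>0$ such that
$$
\lambda(\Lambda)^{-1}\,D\circ g
$$
is a primitive integral form, that is, one with coprime integer coefficients. This form is non-degenerate and has no nontrivial rational zero. The number $\lambda(\Lambda)$ does not depend on the choice of $g$.

All lattices in $\Omega$ have covolume $|f''(x)|/2$. On comparing determinants, we see that $\lambda(\Lambda)^3$ is a rational multiple of $f''(x)^2$. So the function $\lambda(\cdot)$ takes only countably many values. Each of its level sets is closed, because a convergent sequence of lattices has a convergent sequence of bases, and a convergent sequence of integral forms is eventually constant. By Lemma \ref{l3}, the function takes a single value $\lambda$ on $\Omega$.

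\subsection{A single integral form}
Let $\tilde q_\ell$ be the form obtained by rounding each coefficient of $\lambda^{-1}D\circ(g_\ell\gamma_\ell)$ to a nearest integer. By \eqref{e5.2}, every sequence $\ell_j\to0$ has a subsequence along which $g_\ell\gamma_\ell$ tends to a matrix $g$ with $g\Z^3\in\Omega$. Along this subsequence $\tilde q_\ell$ is eventually equal to $\lambda^{-1}D\circ g$. It follows that the integral form $q_\ell:=\tilde q_\ell\circ\gamma_\ell^{-1}$ is non-degenerate and has no nontrivial rational zero for all small $\ell$, and that
\begin{equation}\label{e5.3}
q_\ell\circ g_\ell^{-1}\to\lambda^{-1}D\qquad\text{as }\ell\to0.
\end{equation}

Write $|q|$ for the largest absolute value of a coefficient of a form $q$. If $q$ is a nonzero integral form, then so is $q\circ\gamma_\ell$. By \eqref{e5.2} there is thus a $\delta>0$ such that
$$
|q\circ g_\ell^{-1}|=|(q\circ\gamma_\ell)\circ(g_\ell\gamma_\ell)^{-1}|\ge2\delta
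$$
for all nonzero integral $q$ and all $\ell\le\ell_0$. So, for small $\ell$, the form $q_\ell$ is the only integral form $q$ that satisfies
$$
|q\circ g_\ell^{-1}-\lambda^{-1}D|<\delta.
$$
For fixed $q$ this is an open condition on $\ell$. Hence $q_\ell$ is locally constant, and so it is equal to one form $q$ on a whole interval $(0,\ell_1)$.

\subsection{The conic}
Write $q\circ g_1^{-1}(\bm c)=\sum_{0\le i\le j\le2}b_{ij}c_ic_j$. Since $g_\ell=\mathrm{diag}(\ell^{-1},1,\ell)\,g_1$, we have
$$
q\circ g_\ell^{-1}(\bm c)=\sum_{0\le i\le j\le2}b_{ij}\,\ell^{2-i-j}c_ic_j.
$$
By \eqref{e5.3} these coefficients stay bounded as $\ell\to0$, which forces $b_{12}=b_{22}=0$.

Let $M$ be the rational symmetric matrix of $q$, and put
$$
\bm p=(1,x,f(x)),\qquad\bm u=g_1^{-1}(0,0,1).
$$
The equalities $b_{12}=b_{22}=0$ say that $\bm u^\intercal M\bm u=0$ and that
$$
\bm v^\intercal M\bm u=\tfrac12b_{02}F_{\bm v}(x)=\tfrac12b_{02}\,\bm v\cdot\bm p\qquad\text{for all }\bm v\in\R^3.
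$$
As $M$ is invertible, $M\bm u$ is a nonzero multiple of $\bm p$. Therefore $\bm p^\intercal M^{-1}\bm p=0$. The form with matrix $M^{-1}$ is equivalent to $q$ over $\Q$, so it has no nontrivial rational zero. This shows that $x\in\cZ(\bm f)$, contrary to the hypothesis. \qed

\section{Proof of Theorem \ref{t7}}\label{s6}

We begin with a standard estimate.

\begin{lem}\label{l4}
Let $G$ be a $C^1$ function on a bounded interval $J$, with $G'$ monotonic and not changing sign. For all $\eta,K>0$,
$$
|\{x\in J:\|G(x)\|<\eta,\ |G'(x)|\ge K\}|\le2\eta|J|+4\eta K^{-1}.
$$
\end{lem}

\begin{proof}
We may assume that $\eta\le1/2$ and, after shrinking $J$, that $|G'|\ge K$ on $J$. Let $\chi$ be the indicator function of $\{y:\|y\|<\eta\}$. After the substitution $y=G(x)$, the measure in question is $\int_{G(J)}\chi h$. Here $h=1/|G'\circ G^{-1}|$ is monotonic, is at most $K^{-1}$, and has integral $|J|$. The integral of $\chi-2\eta$ over any interval is at most $4\eta$ in absolute value, so the second mean value theorem gives $|\int_{G(J)}(\chi-2\eta)h|\le4\eta K^{-1}$.
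\end{proof}

Let $A$ be an integral symmetric matrix defining the conic. It is invertible, since a singular rational matrix has a nonzero rational vector in its kernel. With $\bm p=\bm p(x)=(1,x,f(x))$ we have $\bm p^\intercal A\bm p=0$, and differentiation gives
$$
\bm p'^{\intercal}A\bm p=0,\qquad\bm p''^{\intercal}A\bm p=-\bm p'^{\intercal}A\bm p'.
$$
If $f''$ vanished at some point, then $\bm p$ and $\bm p'$ would span a totally isotropic plane there, which is impossible. Hence $|f''|\gg1$ on $B$.

The integral form $q(\bm v):=(\det A)\,\bm v^\intercal A^{-1}\bm v$ has no nontrivial rational zero. Fix $x\in B$ and put $\bm u=A\bm p$. Then $F_{\bm u}(x)=F_{\bm u}'(x)=0$. These two equations define a line in $\R^3$ on which the last coordinate vanishes only at $\bm0$. By continuity, the last coordinate of $\bm u$ is bounded away from $0$ for $x\in B$.

Now let $\bm v=(a_0,a_1,a_2)\in\Z^3\setminus\{\bm0\}$ and write $F=F_{\bm v}$. The vector
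$$
\bm r=\big(F(x)-xF'(x),\ F'(x),\ 0\big)
$$
satisfies $F_{\bm r}(x)=F(x)$ and $F'_{\bm r}(x)=F'(x)$. Hence $\bm v=\bm r+t\bm u$ with $t\ll|a_2|$. Since $q(\bm u)=0$ and $\bm r^\intercal A^{-1}\bm u=F(x)$, we obtain
\begin{equation}\label{e6.1}
1\le|q(\bm v)|=|q(\bm r)+2t(\det A)F(x)|\ll F(x)^2+F'(x)^2+|a_2F(x)|.
\end{equation}

Let $\bm a=(a_1,a_2)\ne\bm0$, put $G=\bm a\cdot\bm f$, and let $c\in(0,1)$ be a small constant. The function $G'$ is monotonic on $B$. By Lemma \ref{l4}, applied on at most two intervals, the points of $B$ with $\|G(x)\|<\eta$ and $|G'(x)|\ge c$ form a set of measure $O(\eta)$.

Suppose that there is also a point $x\in B$ with $\|G(x)\|<\eta$ and $|G'(x)|<c$. Then $a_2\ne0$. Apply \eqref{e6.1} with $a_0$ chosen so that $|F(x)|=\|G(x)\|$. If $c$ is small enough, it gives $1\ll|a_2|\eta$. Consequently
$$
|\{x\in B:|G'(x)|<c\}|\le\frac{2c}{|a_2|\min_B|f''|}\ll\eta,
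$$
and the proof is complete. \qed

\section{Proof of Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4}}\label{s7}

Theorem \ref{t1} follows from Theorem \ref{t2} when $n=2$, and from Theorem \ref{t3}(a) with $w\equiv1$ when $n\ge3$.

\subsection{Proof of Theorem \ref{t2}}
Let $\Psi$ be summable. Apart from at most two points, an anisotropic conic is a countable union of arcs of the kind considered in Theorem \ref{t7}. By that theorem and the Borel--Cantelli lemma, the points $\bm y$ of such an arc for which $\|\bm a\cdot\bm y\|<\Psi(\bm a)$ infinitely often have first coordinates in a null set. As there are countably many anisotropic conics, $\W(\bm f,\Psi)\cap\cZ(\bm f)$ is null. This proves that the condition is necessary.

For sufficiency it is enough, by Lemma \ref{l1}, to show that $\mu(E)=0$. Null sets have $\mu$-measure zero by \eqref{e2.1}. So we only need to prove that $\mu(X)=0$, where $X$ is the set of interior points of a compact interval $B\subset I$ that do not belong to $\cZ(\bm f)$.

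Let $\varepsilon>0$, and let $V$ be the union of all open intervals $J\subset B$ with $\mu(J)\le\varepsilon|J|$. Take $x\in X$ and apply Theorem \ref{t6}. For large $j$ the interval $J_j$ lies in $B$. Also the last two coordinates of $\bm v_j$ do not both vanish, for otherwise $F_{\bm v_j}$ would be a nonzero integer of absolute value less than $1$. Hence $J_j\subset V$ for large $j$. Since $J_j=x+\ell_jS$ with $S$ fixed and $\ell_j\to0$, the point $x$ is not a point of density of $B\setminus V$. By the Lebesgue density theorem $X\setminus V$ is null, and so $\mu(X\setminus V)=0$.

Choose a compact set $Y\subset V$ with $|V\setminus Y|<\varepsilon$. Finitely many of the intervals $J$ cover $Y$, and in a minimal such cover no point lies in more than two of them. Thus $\mu(Y)\le2\varepsilon|B|$. Using \eqref{e2.1} once more, we get
$$
\mu(X)\le\mu(X\setminus V)+\mu(V\setminus Y)+\mu(Y)\ll\varepsilon.
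$$
As $\varepsilon$ is arbitrary, $\mu(X)=0$. \qed

\subsection{Proof of Theorems \ref{t3}(a) and \ref{t4}}
For Theorem \ref{t3}(a), divide a compact interval $B\subset I$ into intervals of equal length $\ell$. We apply Theorem \ref{t5} to each of them, with $d=1$ and $H=\ell^{-3/(n+1)}$. Since $H\ell=H^{-(n-2)/3}$, there is a constant $C$ such that
$$
\mu_w(B)\ll\ell^{-1}\cdot H\ell^2\cdot\max_{h\le CH}w(h)=H^{-\frac{n-2}3}\max_{h\le CH}w(h).
$$
The right side tends to $0$ with $\ell$. Hence $\mu_w(I)=0$, and Lemma \ref{l1} applies.

For Theorem \ref{t4}, divide a closed cube $B\subset U$ into cubes of side $\ell$. Theorem \ref{t5} gives
$$
\mu(B)\ll\ell^{-d}\cdot H\ell^{d+1}=\ell^{1-N/(n+1)},
$$
which tends to $0$ because $N\le n$. Hence $\mu(U)=0$, and Lemma \ref{l1} applies again. \qed

\subsection{Proof of Theorem \ref{t3}(b)}
We need the quantitative non-divergence theorem. Recall that a function $\phi$ is \emph{$(C,\alpha)$-good} on an interval if
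$$
|\{x\in J:|\phi(x)|<t\sup\nolimits_J|\phi|\}|\le Ct^\alpha|J|
$$
for every subinterval $J$ and every $t>0$. A maximum of absolute values of $(C,\alpha)$-good functions is $(C,\alpha)$-good. Moreover, given a finite-dimensional space of analytic functions, every point has a neighbourhood on which all members of the space are $(C,\alpha)$-good, with the same $C$ and $\alpha$ \cite[\S3]{KM}. Exterior powers of $\R^k$ are given the supremum norm.

\begin{lem}[Kleinbock--Margulis, {\cite[Theorem 5.2]{KM}}]\label{l5}
Let $B$ be an interval, let $\tilde B$ be the concentric interval that is $3^k$ times as long, and let $h:\tilde B\to\mathrm{GL}_k(\R)$ be continuous. Let $0<\rho\le1/k$. Suppose that, for every nonzero exterior product $\bm w$ of vectors of $\Z^k$, the function $x\mapsto|h(x)\bm w|$ is $(C,\alpha)$-good on $\tilde B$ and has supremum at least $\rho$ on $B$. Then for $0<t\le\rho$,
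$$
|\{x\in B:|h(x)\bm v|<t\text{ for some }\bm v\in\Z^k\setminus\{\bm0\}\}|\le c_kC(t/\rho)^\alpha|B|,
$$
where $c_k$ depends only on $k$.
\end{lem}

For $\bm v=(a_0,\bm a)\in\R^{n+1}$ write $F_{\bm v}=a_0+\bm a\cdot\bm f$, and define the matrix $W(x)$ by
$$
W(x)\bm v=\big(F_{\bm v}(x),F_{\bm v}'(x),\dots,F_{\bm v}^{(n)}(x)\big).
$$
Linearly independent analytic functions have a Wronskian that is not identically zero, so $W(x)$ is invertible outside a discrete set. It is therefore enough to prove that $\W(\bm f,\Psi)\cap B$ is null when $B$ is a sufficiently short compact interval about a point where $W$ is invertible. We fix such a $B$.

The next estimate is of a type used in \cite{B12} and \cite{BBG}. We include its short proof.

\begin{lem}\label{l6}
There is a $\sigma>0$ such that, whenever $0<\theta_0\le\theta_1\le\dots\le\theta_n$, the set of $x\in B$ for which some $\bm v\in\Z^{n+1}\setminus\{\bm0\}$ satisfies
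$$
|F_{\bm v}^{(i)}(x)|<\theta_i\qquad(0\le i\le n)
$$
has measure $O((\theta_0\cdots\theta_n)^\sigma)$.
\end{lem}

\begin{proof}
Put $t=(\theta_0\cdots\theta_n)^{1/(n+1)}$ and $h(x)=\mathrm{diag}(t/\theta_0,\dots,t/\theta_n)W(x)$. Let $\bm w=\bm v_1\wedge\dots\wedge\bm v_r\ne\bm0$ with integral $\bm v_i$. The coordinates of $h(x)\bm w$ are linear combinations of minors of $W(x)$. So $|h(x)\bm w|$ is $(C,\alpha)$-good on $\tilde B$, with $C$ and $\alpha$ independent of $\bm w$ and of the $\theta_i$.

One of these coordinates is the Wronskian of $F_{\bm v_1},\dots,F_{\bm v_r}$ multiplied by $t^r/(\theta_0\cdots\theta_{r-1})$. This factor is at least $1$, because the $\theta_i$ are non-decreasing. The supremum on $B$ of the absolute value of the Wronskian is a continuous positive function on the compact set of real decomposable $r$-vectors of norm $1$. By homogeneity it is $\gg|\bm w|\ge1$. Lemma \ref{l5} now applies with a fixed $\rho$ and gives the bound $O(t^\alpha)$ when $t\le\rho$. For $t>\rho$ this bound is trivial.
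\end{proof}

A nonzero member of a fixed finite-dimensional space of analytic functions has $O(1)$ zeros on $B$. Otherwise, by compactness and Rolle's theorem, some nonzero member would vanish to infinite order at a point. Hence, for every $\bm a$, the interval $B$ splits into $O(1)$ pieces on which the derivative of $G=\bm a\cdot\bm f$ is monotonic and does not change sign.

For an integer $k\ge0$ put
$$
H=2^k,\qquad K=H^{-\frac{n-2}3-\varepsilon},
$$
and consider the vectors with $H\le|\bm a|<2H$. There is a constant $C_0\ge1$ such that $|G^{(i)}|<C_0H$ on $B$ for $1\le i\le n$. For $x\in B$, let $L=L(x,\bm a)$ be the least of the numbers $K,2K,4K,\dots$ with $|G''(x)|<L$. Then $K\le L\le2C_0H$. We divide the solutions $x\in B$ of $\|G(x)\|<\Psi(\bm a)$ into three classes.

\smallskip
\noindent(i) \emph{Solutions with $|G'(x)|\ge K$.} By Lemma \ref{l4}, these form a set of measure $O(\Psi(\bm a)/K)$.

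\smallskip
\noindent(ii) \emph{Solutions with $|G'(x)|<K$ and $\Psi(\bm a)\ge K^2/L$.} For a fixed value of $L$, these form a set of measure $O(K/L)$. This is trivial if $L=K$. If $L>K$, then $|G''|\ge L/2$ on the set, while the integral of $|G''|$ over $\{x\in B:|G'(x)|<K\}$ is $O(K)$. Summing over the values $L\ge K^2/\Psi(\bm a)$, we again get $O(\Psi(\bm a)/K)$.

\smallskip
\noindent(iii) \emph{Solutions with $|G'(x)|<K$ and $\Psi(\bm a)<K^2/L$.} These lie in the set of Lemma \ref{l6} with
$$
(\theta_0,\dots,\theta_n)=(K^2/L,\ K,\ L,\ 2C_0H,\ \dots,\ 2C_0H).
$$
The product of these numbers is $O(K^3H^{n-2})=O(H^{-3\varepsilon})$. There are $O(k+1)$ possible values of $L$. So the solutions in this class, for all $\bm a$ with $H\le|\bm a|<2H$ together, form a set of measure $O((k+1)2^{-3\varepsilon\sigma k})$.

\smallskip
Let $E_k$ be the set of $x\in B$ such that $\|\bm a\cdot\bm f(x)\|<\Psi(\bm a)$ for some $\bm a$ with $2^k\le|\bm a|<2^{k+1}$. We have shown that
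$$
\sum_{k\ge0}|E_k|\ll\sum_{\bm a}|\bm a|^{\frac{n-2}3+\varepsilon}\Psi(\bm a)+\sum_{k\ge0}(k+1)2^{-3\varepsilon\sigma k}<\infty.
$$
By the Borel--Cantelli lemma, $\W(\bm f,\Psi)\cap B=\limsup_kE_k$ is null. \qed

\end{document}
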